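# A short proof of the Burkholder–Davis–Gundy inequality in UMD Banach function spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Veraar and Yaroslavtsev proved the lattice Doob and Burkholder–Davis–Gundy inequalities for martingales in a UMD Banach function space. We derive their theorem directly from the definition of UMD. The lattice maximal theorem of Bourgain and Rubio de Francia is replaced by one summation by parts. The approximation by finite-dimensional martingales is replaced by viewing a martingale field as a single real martingale on a product space. The constants are explicit and linear in the UMD constant.

## 1. Introduction

### Setting and statement

A *function norm* on a measure space assigns a number $\|f\|\in[0,\infty]$ to each measurable function $f$. It is required to be homogeneous and subadditive, and to satisfy
$$|f|\le|g|\ \text{a.e.}\ \Rightarrow\ \|f\|\le\|g\|,\qquad\quad 0\le f_k\uparrow f\ \text{a.e.}\ \Rightarrow\ \|f_k\|\uparrow\|f\|.$$
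As in [VY], a *Banach function space* over a $\sigma$-finite space $(S,\Sigma,\mu)$ is a Banach space $X=\{x:\|x\|_X<\infty\}$, where $\|\cdot\|_X$ is a function norm vanishing only at $0$.

Let $1<p<\infty$. The space $X$ is *UMD* if there is a constant $\beta=\beta_{p,X}$ such that
$$\Big\|\varepsilon_0f_0+\sum_{j=1}^n\varepsilon_j(f_j-f_{j-1})\Big\|_{L^p(\Omega;X)}\le\beta\|f_n\|_{L^p(\Omega;X)}\tag{1}$$
for all $X$-valued $L^p$-martingales $(f_j)_{j=0}^n$ and all signs $\varepsilon_j=\pm1$.

Let $(\Omega,\mathcal F,(\mathcal F_t)_{t\ge0},\mathbb P)$ satisfy the usual conditions. A *(local) martingale field* is a map $N:\mathbb R_+\times\Omega\times S\to\mathbb R$ such that:

- its restriction to $[0,t]\times\Omega\times S$ is $\mathcal B([0,t])\otimes\mathcal F_t\otimes\Sigma$-measurable for each $t$;
- $N(\cdot,\cdot,s)$ is a (local) martingale for a.e. $s$.

As usual, almost all paths are taken to be càdlàg. We write $N^*=\sup_t|N_t|$, and $[N]$ for the quadratic variation. Both are taken pointwise in $s$.

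For measurable $F$ on $\Omega\times S$, the function $\omega\mapsto\|F(\omega,\cdot)\|_X$ is measurable [Za, §99], and we put
$$\|F\|_{p,X}=\big(\mathbb E\|F(\omega,\cdot)\|_X^p\big)^{1/p}\in[0,\infty].$$
When $X$ is UMD, it is reflexive and hence order continuous, so the functions of finite norm form the Bochner space $L^p(\Omega;X)$.

**Theorem 1** ([VY, Theorem 1.1], with explicit constants). *Let $X$ be a UMD Banach function space over a $\sigma$-finite measure space, let $1<p<\infty$, and put $c=\sqrt3\,\beta_{p,X}$. Every martingale field $N$ with $N_0=0$ satisfies*
$$\frac1c\,\big\|[N]_\infty^{1/2}\big\|_{p,X}\ \le\ \sup_{t\ge0}\|N_t\|_{p,X}\ \le\ \|N^*\|_{p,X}\ \le\ 6c\,\big\|[N]_\infty^{1/2}\big\|_{p,X}.$$
*None of these quantities is assumed to be finite.*

### Earlier proofs

Veraar and Yaroslavtsev [VY] start from two substantial results: the dyadic lattice maximal theorem of Bourgain [Bo] and Rubio de Francia [R], and the two-sided discrete square function estimate of [R]. They transfer the first to general filtrations by Paley–Walsh approximation. They transfer the second to continuous time using finite-dimensional approximation, Doléans' convergence theorem, and a completeness theorem for martingale fields. That completeness theorem rests on the scalar Burkholder–Davis–Gundy (BDG) inequality.

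Later work gives other routes to parts of the theorem.

- Yaroslavtsev [Y] proved a BDG inequality in all UMD spaces, in terms of Gaussian characteristics of covariation forms. It yields the equivalence of $\big\|\sup_t\|N_t\|_X\big\|_{L^p}$ and $\|[N]_\infty^{1/2}\|_{p,X}$, also for $p=1$. Here the supremum is outside the norm of $X$.
- Zorin-Kranich [ZK] and Wollgast and Zorin-Kranich [WZ] recover the comparison between the maximal and square functions by extrapolation from weighted Davis inequalities, one of which is due to Osękowski [O]. The extrapolation uses the lattice maximal inequality as an input.
- Kalton, Lorist and Weis [KLW, §2.4] reproved the lattice maximal theorem, with a bound of order $\beta^2$. They use a factorization theorem and the weighted theory of the maximal operator.

### What is new

The new contribution is the proof. It uses none of the results above, and no weights, cotype or scalar BDG inequality. Its inputs are (1), the Hahn–Banach theorem, the fourth-moment form of Khintchine's inequality, and basic facts about real martingales.

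The main point is Lemma 2: the maximal function is bounded *pointwise* by the terminal values of the martingale and of one $\pm1$ transform of it. The transform has the same quadratic variation as the martingale, so the maximal inequality follows from the estimate for terminal values. In particular, the lattice maximal theorem is a conclusion of the argument, for every filtration and with constant $18\beta^2$.

Sections 2–4 contain the complete proof of Theorem 1. Section 5 deduces the version for $X$-valued local martingales, [VY, Theorem 4.1]. It also combines Lemma 2 with [Y] to answer the question about $p=1$ in the closing remark of [VY].

Several ingredients are classical. Randomization followed by duality is the standard route from unconditionality to square functions; compare [Bu, R]. Stopping when a quantity grows by a fixed factor is a standard device in harmonic analysis. The idea of using a deterministic inequality with a martingale transform in it comes from [ABPST] and [BS]. The pathwise Davis inequality of [BS] could replace Lemma 2, but it takes more work to prove. Square function inequalities in general function norms were studied by Kikuchi [K].

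## 2. Switching signs

**Lemma 2.** *For real numbers $x_0=0,x_1,\dots,x_n$ there are signs $h_0,\dots,h_n\in\{-1,1\}$, with $h_j$ a Borel function of $x_0,\dots,x_j$ only, such that*
$$\max_{j\le n}|x_j|\ \le\ 3|x_n|+3\Big|\sum_{j=1}^nh_{j-1}(x_j-x_{j-1})\Big|.$$

*Proof.* Put $\sigma_0=0$. Let $\sigma_{k+1}$ be the first $j>\sigma_k$ with $|x_j|>3|x_{\sigma_k}|$, as long as there is one. This gives $\sigma_0<\dots<\sigma_m$, and $\max_j|x_j|\le3|x_{\sigma_m}|$.

Start with $h_0=1$ and switch the sign at each of the times $\sigma_1,\dots,\sigma_m$, so that $h_{\sigma_k}=(-1)^k$. Summation by parts gives
$$h_nx_n-\sum_{j=1}^nh_{j-1}(x_j-x_{j-1})=\sum_{j=1}^n(h_j-h_{j-1})x_j=2\sum_{k=1}^m(-1)^kx_{\sigma_k}.$$
Since $|x_{\sigma_k}|\le3^{k-m}|x_{\sigma_m}|$, the right side has modulus at least
$$2\big(1-\tfrac13-\tfrac19-\cdots\big)|x_{\sigma_m}|=|x_{\sigma_m}|\ge\tfrac13\max_j|x_j|.\qquad\square$$

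## 3. The inequality for one real martingale

In this section, $Q$ is a probability measure with a filtration satisfying the usual conditions, and $E_t$ denotes conditional expectation at time $t$. Fix $T>0$. A *partition* means a dyadic one: $t_j=jT/n$ for $0\le j\le n$, where $n$ is a power of $2$.

Besides càdlàg versions and optional stopping, we use two basic properties of the covariation of real càdlàg martingales $M,G$ [JS, I.4.47 and I.4.50].

- As $n\to\infty$, the sums $\sum_j(M_{t\wedge t_j}-M_{t\wedge t_{j-1}})(G_{t\wedge t_j}-G_{t\wedge t_{j-1}})$ converge in probability to $[M,G]_t$, uniformly in $t\le T$. In particular $|[M,G]|\le[M]^{1/2}[G]^{1/2}$, where $[M]=[M,M]$.
- The process $MG-M_0G_0-[M,G]$ is a local martingale.

**Proposition 3.** *Let $\|\cdot\|$ be a function norm. Suppose that for all partitions and all signs $\varepsilon_j=\pm1$,*
$$\|U_\varepsilon f\|\le\beta\|f\|\quad\text{for all }f\in L^1(Q),\qquad\text{where }U_\varepsilon=\sum_{j=1}^n\varepsilon_j(E_{t_j}-E_{t_{j-1}}).\tag{U}$$
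*Put $c=\sqrt3\,\beta$. Then every real càdlàg martingale $(M_t)_{t\le T}$ with $M_0=0$ satisfies*
$$\frac1c\big\|[M]_T^{1/2}\big\|\le\|M_T\|\le\Big\|\sup_{t\le T}|M_t|\Big\|\le6c\,\big\|[M]_T^{1/2}\big\|.$$

We first recall two standard properties of function norms, with their proofs.

*Fatou's lemma.* If $f_k\to f$ in probability, then $\|f\|\le\sup_k\|f_k\|$. Indeed, along an a.e. convergent subsequence we have $\inf_{l\ge k}|f_l|\uparrow|f|$.

*Duality.* The formula $\|g\|'=\sup\{\int|fg|\,dQ:\|f\|\le1\}$ defines another function norm, and $\int|fg|\,dQ\le\|f\|\,\|g\|'$ when both factors are finite. Moreover,
$$\|f\|=\sup\Big\{\int fg\,dQ:\ g\in L^\infty,\ \|g\|'\le1\Big\}\qquad(f\in L^1).\tag{2}$$
To see this, note that $B=\{b\in L^1:\|b\|\le1\}$ is convex, and is closed in $L^1$ by Fatou's lemma. If $\|f\|>\lambda>0$, the Hahn–Banach theorem gives $g\in L^\infty$ with $\int fg\,dQ>\lambda$ and $\int bg\,dQ\le1$ for all $b\in B$. Truncation and changes of sign show that $\|g\|'\le1$.

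*Proof of Proposition 3.*

**Step 1: randomization.** For real $a_j$ and independent uniform signs, the sum $R=\sum_j\varepsilon_ja_j$ satisfies $\|R\|_4^4\le3\|R\|_2^4$. Hölder's inequality gives $\|R\|_2^3\le\|R\|_1\|R\|_4^2$. Hence $(\sum_ja_j^2)^{1/2}\le\sqrt3\,\|R\|_1$.

Let $f\in L^1$ and $F_t=E_tf$. The last inequality gives, pointwise,
$$\Big(\sum_j(F_{t_j}-F_{t_{j-1}})^2\Big)^{1/2}\le\sqrt3\;2^{-n}\sum_{\varepsilon\in\{-1,1\}^n}|U_\varepsilon f|.$$
By (U), the right side has norm at most $c\|f\|$. Letting $n\to\infty$, Fatou's lemma gives
$$\big\|[F]_T^{1/2}\big\|\le c\|f\|.\tag{3}$$
With $f=M_T$, this is the first inequality of the proposition. The second is trivial.

**Step 2: duality.** We claim that
$$\|M_T\|\le c\,\big\|[M]_T^{1/2}\big\|.\tag{4}$$
We may assume that the right side is finite.

For $f\in L^\infty$ with $\|f\|\le1$ and $g\in L^1$, we have
$$\int f\,U_\varepsilon g\,dQ=\int(U_\varepsilon f)\,g\,dQ\le\beta\|g\|'.$$
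Taking the supremum over $f$ shows that $\|\cdot\|'$ also satisfies (U). It therefore satisfies (3).

Now let $g\in L^\infty$ with $\|g\|'\le1$, and put $G_t=E_tg$. Choose stopping times $\tau_k\le T$, almost surely equal to $T$ for large $k$, that localize $MG-[M,G]$. Then
$$\int M_{\tau_k}G_{\tau_k}\,dQ=\int[M,G]_{\tau_k}\,dQ\le\big\|[M]_T^{1/2}\big\|\,\big\|[G]_T^{1/2}\big\|'\le c\,\big\|[M]_T^{1/2}\big\|.$$
The variables $M_{\tau_k}$ are uniformly integrable and $G$ is bounded. So the left side tends to $\int M_TG_T\,dQ=\int M_Tg\,dQ$. Now (2) gives (4).

**Step 3: switching signs.** Fix a partition and apply Lemma 2 to $x_j=M_{t_j}$. The sign $h_j$ is known at time $t_j$, so
$$L_t=\sum_{j=1}^nh_{j-1}(M_{t\wedge t_j}-M_{t\wedge t_{j-1}})\tag{5}$$
is a càdlàg martingale with $L_0=0$. On every finer partition the increments of $L$ and $M$ agree up to sign. Hence $[L]_T=[M]_T$. By Lemma 2, and (4) applied to both $M$ and $L$,
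$$\Big\|\max_j|M_{t_j}|\Big\|\le3\|M_T\|+3\|L_T\|\le6c\,\big\|[M]_T^{1/2}\big\|.$$
As $n\to\infty$, the maxima increase to $\sup_{t\le T}|M_t|$ by right continuity. This proves the third inequality. $\square$

## 4. Proof of Theorem 1

We apply Proposition 3 on $\Omega\times S$ to the function norm $\|\cdot\|_{p,X}$. Fix $T>0$. We may assume $\mu\ne0$.

**The field is one real martingale.** Choose a probability measure $\nu$ equivalent to $\mu$ such that $\int_S\mathbb E|N_T|\,d\nu<\infty$. To obtain one, multiply a finite measure equivalent to $\mu$ by $(1+\mathbb E|N_T(\cdot,s)|)^{-1}$ and normalize. The norm of $X$ is left unchanged.

Equip $\Omega\times S$ with $Q=\mathbb P\otimes\nu$ and the usual augmentation of $(\mathcal F_t\otimes\Sigma)_{t\ge0}$. By Fubini's theorem and right continuity, $(N_t)_{t\le T}$ is a real càdlàg martingale on this space. For the same reasons,
$$E_t(\mathbf 1_A\,x)=\mathbb P(A\mid\mathcal F_t)\,x\qquad(A\in\mathcal F,\ x\in L^1(\nu)).\tag{6}$$
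The quadratic variation of this martingale at time $T$ is a $Q$-a.e. limit of sums of squared increments along a subsequence of partitions. So for a.e. $s$ it equals $[N(\cdot,\cdot,s)]_T$ almost surely. It is thus the jointly measurable version of the pointwise quadratic variation $[N]_T$.

**Condition (U) holds.** First let $f=\sum_i\mathbf 1_{A_i}x_i$ be a finite sum with $x_i\in X\cap L^1(\nu)$. By (6), $(E_{t_j}f)_j$ is the $X$-valued martingale generated by $f$. Averaging (1) over $\varepsilon_0=\pm1$ gives
$$\|U_\varepsilon f\|_{p,X}\le\beta\|E_Tf\|_{p,X}\le\beta\|f\|_{p,X}.$$

For general $f$ we use Minkowski's inequality
$$\big\|\mathbb E|F|\big\|_X\le\mathbb E\|F\|_X.\tag{7}$$
For bounded $F$ this follows from Fubini's theorem and (2), applied to $\|\cdot\|_X$ on $(S,\nu)$. It extends to all measurable $F$ by monotone convergence.

Let $f\in L^1(Q)$ with $\|f\|_{p,X}<\infty$. There are sets $A_i\in\mathcal F$ such that $f$ has a $\sigma(A_1,A_2,\dots)\otimes\Sigma$-measurable version. Let $f_k$ be obtained by averaging $f$ in $\omega$ over the atoms of $\sigma(A_1,\dots,A_k)$. By (7) and Jensen's inequality, $\|f_k\|_{p,X}\le\|f\|_{p,X}$, and $f_k$ is a finite sum of the kind just treated. By martingale convergence, $f_k\to f$ in $L^1(Q)$, and hence $U_\varepsilon f_k\to U_\varepsilon f$ in $L^1(Q)$. Fatou's lemma gives (U).

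**Conclusion.** Proposition 3 yields
$$\frac1c\big\|[N]_T^{1/2}\big\|_{p,X}\le\|N_T\|_{p,X}\le\Big\|\sup_{t\le T}|N_t|\Big\|_{p,X}\le6c\,\big\|[N]_T^{1/2}\big\|_{p,X}.$$
Taking the supremum over $T$ proves Theorem 1. $\square$

## 5. Consequences for $X$-valued local martingales

Say that a field $N$ *represents* an $X$-valued process $M$ if, for each $t$, we have $N_t(\omega,\cdot)=M_t(\omega)$ for a.e. $\omega$. By right continuity, two fields representing $M$ have the same paths for a.e. $(\omega,s)$.

**Corollary 4** ([VY, Theorem 4.1]). *Let $X,p,c$ be as in Theorem 1. Every $X$-valued càdlàg local $L^p$-martingale $M$ with $M_0=0$ is represented by a local martingale field $N$, and*
$$\frac1c\big\|[N]_\infty^{1/2}\big\|_{p,X}\le\Big\|\sup_{t\ge0}\|M_t\|_X\Big\|_{L^p(\Omega)}\le\|N^*\|_{p,X}\le6c\,\big\|[N]_\infty^{1/2}\big\|_{p,X}.$$

*Proof.* Suppose first that $M_t=\mathbb E(\xi\mid\mathcal F_t)$ with $\xi\in L^p(\Omega;X)$. Write $\xi=\sum_k\xi_k$, where the $\xi_k$ are simple and $\sum_k\|\xi_k\|_{p,X}<\infty$. Each process
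$$N^k_t=\mathbb E(\xi_k\mid\mathcal F_t)-\mathbb E(\xi_k\mid\mathcal F_0)$$
is a finite sum of real càdlàg martingales times elements of $X$, and so is a martingale field. Theorem 1 gives $\sum_k\|(N^k)^*\|_{p,X}<\infty$. Using (7) for the first assertion, we get
$$\mathbb E\sum_k(N^k)^*<\infty\ \text{ for a.e. }s,\qquad\quad\sum_k\|(N^k)^*\|_X<\infty\ \text{ for a.e. }\omega.$$

Put $N=\sum_kN^k$ where the series converges, and $N=0$ elsewhere. By the first bound, the series converges uniformly in $t$ for a.e. $(\omega,s)$, and $N$ is a martingale field by dominated convergence. By the second, it almost surely converges to $N_t(\omega,\cdot)$ in $X$, uniformly in $t$. So $N$ is càdlàg as an $X$-valued process. For each $t$ the series also converges to $M_t$ in $L^p(\Omega;X)$. Hence, almost surely, $N_t(\omega,\cdot)=M_t(\omega)$ for all $t$.

In general, choose bounded stopping times $0=\tau_0\le\tau_1\le\cdots\uparrow\infty$ such that each stopped process $M^{\tau_k}$ is an $L^p$-martingale. Let $K^k$ be the field just constructed for $M^{\tau_k}$. The locally finite sum
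$$N_t=\sum_{k\ge1}\big(K^k_{t\wedge\tau_k}-K^k_{t\wedge\tau_{k-1}}\big)$$
represents $M$, and each $N^{\tau_k}$ is a martingale field. We have
$$\sup_t\|N_{t\wedge\tau_k}\|_{p,X}\le\Big\|\sup_t\|M_t\|_X\Big\|_{L^p(\Omega)}\le\|N^*\|_{p,X}.$$
Apply Theorem 1 to $N^{\tau_k}$ and let $k\to\infty$. $\square$

The closing remark of [VY] asks whether the two maximal functions in Corollary 4 remain comparable when $p=1$. Lemma 2 reduces this to the following theorem, which was not used above.

> **Theorem** (Yaroslavtsev [Y]). Let $X$ be a UMD Banach function space over a $\sigma$-finite measure space. Every $X$-valued càdlàg local martingale $M$ with $M_0=0$ is represented by a local martingale field $N$, and $\mathbb E\sup_t\|M_t\|_X\eqsim_X\mathbb E\|[N]_\infty^{1/2}\|_X$.

**Corollary 5.** *For such $X$, $M$ and $N$,*
$$\mathbb E\|N^*\|_X\ \eqsim_X\ \mathbb E\sup_{t\ge0}\|M_t\|_X\ \eqsim_X\ \mathbb E\big\|[N]_\infty^{1/2}\big\|_X.$$

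*Proof.* Only the upper bound for $\mathbb E\|N^*\|_X$ needs proof. Fix a partition of $[0,T]$ and apply Lemma 2 to $x_j=N_{t_j}(\omega,s)$.

Multiplication by $h_j(\omega,\cdot)$ is an isometry of $X$. For each $x\in X$, the function $h_jx$ is $\mathcal F_{t_j}\otimes\Sigma$-measurable. By order continuity it is strongly $\mathcal F_{t_j}$-measurable as a map into $X$. So (5) defines an $X$-valued local martingale $L$. The field representing $L$ is given by the same formula with $N$ in place of $M$, and has total quadratic variation $[N]_T$.

Lemma 2 and Yaroslavtsev's theorem, applied to $M$ and $L$, give
$$\mathbb E\Big\|\max_j|N_{t_j}|\Big\|_X\le3\,\mathbb E\|M_T\|_X+3\,\mathbb E\|L_T\|_X\lesssim_X\mathbb E\big\|[N]_\infty^{1/2}\big\|_X.$$
Refine the partition and then let $T\to\infty$. $\square$

## References

[ABPST] B. Acciaio, M. Beiglböck, F. Penkner, W. Schachermayer, J. Temme, *A trajectorial interpretation of Doob's martingale inequalities*, Ann. Appl. Probab. 23 (2013), 1494–1505.

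[BS] M. Beiglböck, P. Siorpaes, *Pathwise versions of the Burkholder–Davis–Gundy inequality*, Bernoulli 21 (2015), 360–373.

[Bo] J. Bourgain, *Extension of a result of Benedek, Calderón and Panzone*, Ark. Mat. 22 (1984), 91–95.

[Bu] D. L. Burkholder, *Martingale transforms*, Ann. Math. Statist. 37 (1966), 1494–1504.

[JS] J. Jacod, A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.

[KLW] N. J. Kalton, E. Lorist, L. Weis, *Euclidean structures and operator theory in Banach spaces*, Mem. Amer. Math. Soc. 288 (2023); arXiv:1912.09347.

[K] M. Kikuchi, *Characterization of Banach function spaces that preserve the Burkholder square-function inequality*, Illinois J. Math. 47 (2003), 867–882.

[O] A. Osękowski, *A Fefferman–Stein inequality for the martingale square and maximal functions*, Statist. Probab. Lett. 129 (2017), 81–85.

[R] J. L. Rubio de Francia, *Martingale and integral transforms of Banach space valued functions*, in Probability and Banach Spaces (Zaragoza, 1985), Lecture Notes in Math. 1221, Springer, 1986, 195–222.

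[VY] M. Veraar, I. Yaroslavtsev, *Pointwise properties of martingales with values in Banach function spaces*, in High Dimensional Probability VIII, Birkhäuser, 2019; arXiv:1803.11063.

[WZ] D. Wollgast, P. Zorin-Kranich, *Weighted Davis inequalities for martingale square functions*, arXiv:2106.11279.

[Y] I. Yaroslavtsev, *Burkholder–Davis–Gundy inequalities in UMD Banach spaces*, Comm. Math. Phys. 379 (2020), 417–459; arXiv:1807.05573.

[Za] A. C. Zaanen, *Riesz Spaces II*, North-Holland, 1983.

[ZK] P. Zorin-Kranich, *$A_1$ Fefferman–Stein inequality for maximal functions of martingales in uniformly smooth spaces*, Electron. J. Probab. 26 (2021), no. 120; arXiv:2106.07281.
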